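\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\monster}{\mathcal U}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}

\title{A short proof of amalgamation in NTP$_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Simon's amalgamation theorem for non-forking over extension bases in NTP$_2$ theories, and hence of the bound 2 on Lascar distance. It consists of two applications of the chain condition. We also prove the chain condition without array-dividing, so that the whole argument runs from the definition of NTP$_2$.
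\end{abstract}
\maketitle

\section*{Introduction}

Part of the independence theorem for simple theories survives in NTP$_2$. Working over an extension base, suppose that $\phi(x;a)\wedge\psi(x;b)$ does not fork. Simon \cite[Theorem 2.2]{Sim} showed that $b$ may be replaced by any $b'$ of the same Lascar strong type, provided that $a$ and $b'$ are independent in one direction or the other. By an argument of Ben Yaacov \cite[Theorem 2.4]{Sim}, Lascar strong types then have diameter at most 2. These are the results we reprove. We do not discuss the separate part of \cite{Sim} on groups.

The existing proof is spread over three papers. Chernikov and Kaplan \cite{CK} use the broom lemma and strictly invariant types to obtain Kim's lemma, the equality of forking and dividing, and left extension. (Adler \cite{Adl} later shortened this stage.) Ben Yaacov and Chernikov \cite{BYC} show that dividing equals array-dividing, and deduce the chain condition and a weak independence theorem. Finally, Simon uses the latter to amalgamate a formula with itself, and reduces the general case to that one through a version of left extension for Lascar strong types.

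Section 1 collects general facts and states the chain condition. In Section 2 we get the full theorem straight from the chain condition. The idea is to fix a global non-forking type and to consider the parameters which amalgamate with its realizations. One application of the chain condition finds such a parameter in the right Lascar strong type, and a second spreads the property over that Lascar strong type. The second step is a form of the argument for \cite[Theorem 3.3]{BYC}. The first, a variant of Hrushovski's use of equational relations in \cite[Section 2]{Hr12}, takes the place of self-amalgamation and of both forms of left extension.

In Section 3 we prove the chain condition itself. The simplification there is that the array which Chernikov and Kaplan use to witness dividing by an invariant type also gives the chain condition, once its rows are grouped in blocks. Array-dividing is thus not needed. For Kim's lemma we use Hanson's reliable coheirs \cite{Han} rather than strictly invariant types, and we prove the case that we need. No result about NTP$_2$ theories is assumed.

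\section{Preliminaries}

Fix a complete $L$-theory $T$ and a monster model $\monster$. Sets, models and tuples are small, and tuples may be infinite. The theory is \emph{NTP$_2$} if there are no $k<\omega$ and array $(\theta(x;c_{t,i}):t,i<\omega)$ of instances of one formula such that each row $(\theta(x;c_{t,i}):i<\omega)$ is $k$-inconsistent and each path $\{\theta(x;c_{t,f(t)}):t<\omega\}$, for $f\colon\omega\to\omega$, is consistent.

We write $a\ind_A b$ when $\tp(a/Ab)$ does not fork over $A$. The set $A$ is an \emph{extension base} if $a\ind_A A$ for every $a$. An $A$-indiscernible sequence $(a_i:i<\omega)$ is \emph{Morley} over $A$ if $a_i\ind_A a_{<i}$ for every $i$.

The relation ``$a,b$ start an infinite $A$-indiscernible sequence'' is symmetric, by compactness. The connected components of this graph are the \emph{Lascar strong types} over $A$. We write $a\equiv^L_A b$ for lying in the same component, and $d_A$ for the graph distance.

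The following textbook facts hold in every theory (see \cite{Cas}).
\begin{itemize}
\item[(F1)] A partial type which does not fork over $A$ extends to a global type which does not fork over $A$. Consequently, if $a\ind_A b$, then $a\ind_A M$ for some model $M\supseteq Ab$.
\item[(F2)] If $\theta(x;e)$ divides over $A$ and $B\ind_A e$, then $\theta(x;e)$ divides over $AB$.
\item[(F3)] If $a\equiv_M a'$ for some model $M\supseteq A$, then $a\equiv^L_A a'$. If $a\equiv^L_A a'$, then for every $b$ there is $b'$ with $ab\equiv^L_A a'b'$.
\item[(F4)] (Erd\H os--Rado.) A colouring of the pairs from $(2^{\aleph_0})^+$ with countably many colours has an infinite homogeneous set. Given $A$ and a long enough sequence of tuples of a fixed length, there is an $A$-indiscernible sequence each of whose finite initial segments has the same type over $A$ as some increasing subsequence of the given one.
\end{itemize}

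\subsection{The chain condition}

Section 2 uses NTP$_2$ only through the next statement, which is due to Ben Yaacov and Chernikov \cite[Lemma 2.2 and Theorem 2.9]{BYC}. Its proof, in Section 3, does not depend on Section 2.

\begin{prop}\label{chain}
Suppose that $T$ is NTP$_2$ and that $A$ is an extension base. Put $\lambda=|T|+|A|$ and $\kappa=(2^{2^\lambda})^+$. Let $\phi(x;y)\in L(A)$ and suppose that none of the formulas $\phi(x;a_i)$, $i<\kappa$, forks over $A$. Then for some $i<j<\kappa$, the formula $\phi(x;a_i)\wedge\phi(x;a_j)$ does not fork over $A$.
\end{prop}

\section{Amalgamation}

In this section $T$ is NTP$_2$, $A$ is an extension base and $\kappa$ is as above.

\begin{thm}\label{amalg}
Let $\phi(x;y),\psi(x;z)\in L(A)$ and suppose that $\phi(x;a)\wedge\psi(x;b)$ does not fork over $A$. If $b'\equiv^L_A b$, and $a\ind_A b'$ or $b'\ind_A a$, then $\phi(x;a)\wedge\psi(x;b')$ does not fork over $A$.
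\end{thm}

\begin{proof}
Write $R(u,v)$ if $\phi(x;u)\wedge\psi(x;v)$ does not fork over $A$. This depends only on $\tp(uv/A)$. Proposition \ref{chain}, applied to $\phi\wedge\psi$, gives:
\begin{itemize}
\item[$(*)$] if $R(u_i,v_i)$ for all $i<\kappa$, then $R(u_i,v_j)$ and $R(u_j,v_i)$ for some $i<j<\kappa$.
\end{itemize}
We show that $R(a',b')$ holds whenever $a'\equiv^L_A a$, $b'\equiv^L_A b$ and $a'\ind_A b'$. This covers both cases of the theorem, since the roles of $\phi(x;a)$ and $\psi(x;b)$ can be exchanged.

By (F1), take a model $M\supseteq Ab'$ and a global type $p\supseteq\tp(a'/M)$ which does not fork over $A$. Call a tuple $d$ \emph{good} if $R(e,d)$ holds for some, equivalently every, $e\models p|_{Ad}$. We must show that $b'$ is good.

\smallskip
\emph{Step 1: some tuple in the Lascar strong type of $b$ is good.}
By induction on $i<\kappa$, choose $a_i\models p|_{Mb_{<i}}$ and then $b_i$ with $a_ib_i\equiv^L_A ab$. This is possible by (F3), because $a_i\equiv_M a'\equiv^L_A a$. By $(*)$, we have $R(a_j,b_i)$ for some $i<j$. As $a_j\models p|_{Ab_i}$, the tuple $b_i$ is good.

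\smallskip
\emph{Step 2: if $(d_i:i<\kappa)$ is $A$-indiscernible and $d_0$ is good, then $d_1$ is good.}
Let $e\models p|_{Ad_0d_1}$. For fixed $i$, the sequence $(d_id_j:i<j<\kappa)$ is $A$-indiscernible and its terms realize $\tp(d_0d_1/A)$. Since $\tp(e/Ad_0d_1)$ does not divide over $A$, there is $e_i$ such that
\[ e_id_id_j\equiv_A e\,d_0d_1\quad\text{for all } j>i. \]
As $d_0$ is good, $R(e_i,d_i)$ holds for all $i$. By $(*)$, we have $R(e_i,d_j)$ for some $i<j$, and therefore $R(e,d_1)$.

\smallskip
By Step 2, goodness passes along the edges of the graph defining $\equiv^L_A$. By Step 1, the component of $b'$ contains a good tuple. So $b'$ is good.
\end{proof}

In terms of types, the theorem reads as follows.

\begin{cor}\label{types}
Suppose that $c\ind_A ab$ and $b'\equiv^L_A b$, and that $a\ind_A b'$ or $b'\ind_A a$. Then some $c'\ind_A ab'$ satisfies $c'a\equiv_A ca$ and $c'b'\equiv_A cb$.
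\end{cor}

\begin{proof}
Let $r(x;y)=\tp(ca/A)$ and $s(x;z)=\tp(cb/A)$. By Theorem \ref{amalg}, no finite part of $r(x;a)\cup s(x;b')$ forks over $A$. Now apply (F1).
\end{proof}

For completeness we derive the bound on Lascar distance, following Ben Yaacov's argument in \cite{Sim}. The two tuples are named so that their order agrees with the definition of a Morley sequence.

\begin{thm}\label{lascar}
If $b\equiv^L_A b'$, then $d_A(b,b')\leq 2$. If moreover $b'\ind_A b$, then some Morley sequence over $A$ begins with $b,b'$.
\end{thm}

\begin{proof}
Suppose first that $b'\ind_A b$, and let $r(x;y)=\tp(b'b/A)$. We build a sequence $(b_j)$, as long as we like, such that $b_j\ind_A b_{<j}$, the tuple $b_j$ realizes $\pi_j(x)=\bigcup_{i<j}r(x;b_i)$, and $\pi_{j+1}$ does not fork over $A$.

Put $b_0=b$. For $j>0$, the type $\pi_j$ does not fork over $A$, by induction and finite character. So it has a realization $b_j\ind_A b_{<j}$. From $b_jb_0\equiv_A b'b$ we get $b_j\equiv^L_A b_0$. Corollary \ref{types}, with $(b_j,b_{<j},b_0,b_j)$ in place of $(c,a,b,b')$, gives a realization $c'\ind_A b_{\leq j}$ of $\pi_{j+1}$. This completes the induction. The indiscernible sequence obtained from $(b_j)$ by (F4) is Morley over $A$, and its first two terms realize $\tp(bb'/A)$. A conjugate of it begins with $b,b'$.

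In general, use (F1) to find a model $M\supseteq A$ with $b\ind_A M$, and then $b''\equiv_M b$ with $b''\ind_A bb'$. The first case applies to $b,b''$ and to $b',b''$, so $d_A(b,b')\leq 2$.
\end{proof}

\subsection{A remark on other ideals}

Let $I$ be an $A$-invariant ideal of formulas in $x$, where now $T$ and $A$ are arbitrary. Suppose that $I$ is S1: for every $A$-indiscernible $(a_i:i<\omega)$, if $\theta(x;a_0)\notin I$ then $\theta(x;a_0)\wedge\theta(x;a_1)\notin I$. By (F4), the relation ``$\phi(x;u)\wedge\psi(x;v)\notin I$'' satisfies $(*)$ for large $\kappa$. Hence Theorem \ref{amalg} holds for this relation, with the same proof and with $\ind$ still denoting non-forking. This is closely related to Hrushovski's independence theorem \cite[Section 2]{Hr12} and to his theory of stable invariant relations over arbitrary sets \cite[Appendix A]{Hr24}.

\section{The chain condition}

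Let $M$ be a model. By a \emph{coheir} we mean a global type finitely satisfiable in $M$. Every type over $M$ extends to a coheir, and coheirs are $M$-invariant. There are at most $2^{2^{|M|+|T|}}$ coheirs in a given finite tuple of variables, and boundedly many in any small tuple.

A sequence $(a^n:n<\omega)$ is \emph{generated} by the coheir $q(y)$ if $a^n\models q|_{Ma^{<n}}$ for all $n$. Such sequences are $M$-indiscernible and all have the same type over $M$. We say that $\phi(x;y)\in L(M)$ \emph{$q$-divides} if $\{\phi(x;a^n):n<\omega\}$ is inconsistent, equivalently $k$-inconsistent for some $k$.

The definition of NTP$_2$ is used only in the following lemma. For $m=1$, this is the argument of \cite[Lemma 3.12]{CK}.

\begin{lem}\label{array}
Suppose that $T$ is NTP$_2$, and let $\phi(x;y)\in L(M)$. Let $Q(y_i:i<\omega)$ be a coheir whose restriction to every $y_i$ is the same type $q$, and let $((a^n_i)_{i<\omega}:n<\omega)$ be generated by $Q$. If, for some $m,k\geq 1$, the family $(\bigwedge_{n<m}\phi(x;a_i^n):i<\omega)$ is $k$-inconsistent, then $\phi$ $q$-divides.
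\end{lem}

\begin{proof}
Consider the array whose entry at $(t,i)$ is
\[ \bigwedge_{tm\leq n<(t+1)m}\phi(x;a^n_i). \]
Row $0$ is $k$-inconsistent, hence so is every row, by indiscernibility. By NTP$_2$, some path $f$ is inconsistent. The parameters on that path form the sequence $(a^n_{f(\lfloor n/m\rfloor)}:n<\omega)$, which is generated by $q$.
\end{proof}

\subsection{A coheir witnessing all dividing}

The next proposition holds in any theory. It is a special case of Hanson's existence theorem for reliable coheirs \cite[Section 2]{Han}, which he also uses to witness Kim-dividing. We include a proof, but claim no originality for it. The idea of replacing the broom lemma by an argument on invariant partial types goes back to \cite{Adl}.

\begin{prop}\label{reliable}
For every tuple $a$ there is a coheir $q\supseteq\tp(a/M)$ with the following property. If $(a_i:i<\omega)$ is generated by any coheir $p\supseteq\tp(a/M)$, then $\tp((a_i)_{i<\omega}/M)$ extends to a coheir $Q(y_i:i<\omega)$ whose restriction to every $y_i$ is $q$.
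\end{prop}

\begin{proof}
Introduce a variable $v_c$ for each element $c\in\monster$, and write $v_d$ for the tuple of variables indexed by a tuple $d$. We consider sets of $L(\monster)$-formulas in these variables; consistent means finitely satisfiable in $\monster$. Let $\sigma\in\Aut(\monster/M)$ act by $v_c\mapsto v_{\sigma(c)}$, \emph{leaving the parameters unchanged}.

Let $\Sigma_0$ consist of the formulas $\theta(v_d)$ such that either $\theta\in\tp(d/M)$, or $\theta\in L(\monster)$ holds of all tuples from $M$. This set is invariant under the action and finitely satisfiable in $M$. If $\Gamma$ is a completion of $\Sigma_0$ and $d$ is a tuple, then $\Gamma_d=\{\theta(y):\theta(v_d)\in\Gamma\}$ is a coheir extending $\tp(d/M)$. By Zorn's lemma, let $\Sigma\supseteq\Sigma_0$ be maximal among consistent invariant sets.

\smallskip
\emph{Claim.} Let $p$ be a coheir and $b\models p|_{Mc}$. If the formulas $\alpha(v_b)$ and $\beta(v_c)$ are each consistent with $\Sigma$, then so is their conjunction.

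\smallskip
To see this, let $\Sigma'$ be the set of formulas $\theta(v_d)$ such that
\[ \Sigma\cup\{\alpha(v_{b'})\}\vdash\theta(v_d)\quad\text{for } b'\models p|_{Md}. \]
The choice of $b'$ does not matter, as $\Sigma$ is invariant. The set $\Sigma'$ contains $\Sigma$, and it is invariant because $\Sigma$ and $p$ are. Any finite part of $\Sigma'$ follows from $\Sigma\cup\{\alpha(v_{b'})\}$ for a single $b'\equiv_M b$, so $\Sigma'$ is consistent. By maximality, $\Sigma'=\Sigma$. Thus $\neg\beta(v_c)\notin\Sigma'$, that is, $\Sigma\cup\{\alpha(v_b)\}\nvdash\neg\beta(v_c)$. The claim is proved.

\smallskip
Let $q=\Gamma_a$ for some completion $\Gamma$ of $\Sigma$, and let $(a_i:i<\omega)$ be as in the statement. By invariance, each $q(v_{a_i})$ is consistent with $\Sigma$. By induction on $n$, using the claim with $b=a_n$ and $c=a_{<n}$, the set $\Sigma\cup\bigcup_{i\leq n}q(v_{a_i})$ is consistent. Take a completion $\Delta$ of $\Sigma\cup\bigcup_{i<\omega}q(v_{a_i})$ and put $Q=\Delta_{(a_i)_{i<\omega}}$.
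\end{proof}

This gives the form of Kim's lemma, due to Chernikov and Kaplan \cite{CK}, that we need.

\begin{cor}\label{kim}
Suppose that $T$ is NTP$_2$, and let $a$ and $q$ be as in Proposition \ref{reliable}. If $\phi(x;y)\in L(M)$ and $\phi(x;a)$ divides over $M$, then $\phi$ $q$-divides.
\end{cor}

\begin{proof}
Take a sequence of realizations of $\tp(a/M)$ along which $\phi$ is $k$-inconsistent, and extend its type over $M$ to a coheir. If the sequence is long enough, this coheir has the same restriction $p$ to infinitely many coordinates. By Lemma \ref{array} with $m=1$, the formula $\phi$ $p$-divides. So $\phi$ is $k'$-inconsistent, for some $k'$, along a sequence generated by $p$. Apply Lemma \ref{array} with $m=1$ to the coheir $Q$ which Proposition \ref{reliable} attaches to that sequence.
\end{proof}

\subsection{Proof of Proposition \ref{chain}}

We may take $y$ finite. Suppose that for all $i<j<\kappa$, the formula $\phi(x;a_i)\wedge\phi(x;a_j)$ implies a finite disjunction of formulas dividing over $A$. Let $e$ list all the $a_i$ and the parameters of all these dividing formulas. Dummy parameters do not affect dividing, so we write each of these formulas as $\theta(x;e)$. As in \cite{BYC}, we pass to a model: since $A$ is an extension base, there is a model $M\supseteq A$ of size at most $\lambda$ with $M\ind_A e$. By (F2), each $\theta(x;e)$ divides over $M$.

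Let $Q\supseteq\tp(e/M)$ be the coheir given by Corollary \ref{kim} for the tuple $e$, and let $(e^n:n<\omega)$ be generated by $Q$. Write $a^n_i$ for the subtuple of $e^n$ corresponding to $a_i$. Each $\theta$ $Q$-divides, so no tuple satisfies $\theta(x;e^n)$ for infinitely many $n$. The implications above hold for each $e^n$, since $e^n\equiv_M e$. By pigeonhole and compactness, for all $i<j$ there is therefore $m_{ij}<\omega$ such that
\[ \bigwedge_{n<m_{ij}}\phi(x;a^n_i)\ \wedge\bigwedge_{n<m_{ij}}\phi(x;a^n_j)\quad\text{is inconsistent.} \]

By the choice of $\kappa$, there are $\kappa$ indices $i$ for which $Q$ has the same restriction $q$ to the variables of $a_i$. By (F4), $m_{ij}$ takes a constant value $m$ on a countably infinite set of such indices. Restrict $Q$ to the corresponding variables. Lemma \ref{array}, with this $m$ and $k=2$, shows that $\phi$ $q$-divides. But $q\supseteq\tp(a_i/M)$ for any of these indices $i$. So $\phi(x;a_i)$ divides over $M$, hence over $A$, a contradiction. \qed

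\end{document}
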